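\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}[1]{\mathscr{#1}}
\newcommand{\rr}[1]{\mathfrak{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the second Connes' formula]
{The noncommutative geometry of the Landau Hamiltonian:
A short proof of the second Connes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nittis and Sandoval showed that the Kubo cocycle of the magnetic algebra
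coincides with two cyclic 2-cocycles defined by the Dixmier trace, one built
from the magnetic Dirac operator and the other from its phase. We give a short,
self-contained proof. The square of the Dirac operator is a sum of two commuting
terms, of which one commutes with the algebra and the other is absorbed by it.
An algebraic identity then yields the leading term of the quantized
differential, and the only singular values that have to be computed are the
numbers $(m+\varepsilon)^{-s}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second Connes' formula expresses the Hall conductance in terms of a Fredholm
module. It is a central step in the theory of the quantum Hall effect due to
Bellissard, van Elst and Schulz-Baldes \cite{BES}. For the Landau Hamiltonian on
$L^2(\R^2)$, De Nittis and Sandoval constructed a spectral triple whose Dirac
operator has compact resolvent \cite{DS1}. In \cite{DS2} they proved the formula
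for this triple, as the equality of three cyclic 2-cocycles $\tau_{B,2}$,
$\rr{Ch}_B$ and $\ii\ell_B^{-2}\Psi_B$. The purpose of this note is to prove
their theorem, in the same generality, by a much shorter argument. After
recalling the setting, we state the results and compare the proof with the
earlier literature.

\subsection{Background material and known results}

We follow the notation of \cite{DS1,DS2}. Fix the magnetic length $\ell_B>0$.
The \emph{magnetic momenta} and their duals are the operators on $L^2(\R^2)$
\begin{align*}
K_1&:=-\ii\ell_B\partial_1-\frac{x_2}{2\ell_B},&
K_2&:=-\ii\ell_B\partial_2+\frac{x_1}{2\ell_B},\\
G_1&:=-\ii\ell_B\partial_2-\frac{x_1}{2\ell_B},&
G_2&:=-\ii\ell_B\partial_1+\frac{x_2}{2\ell_B}.
\end{align*}
They satisfy $[K_1,K_2]=[G_1,G_2]=-\ii\one$ and $[K_i,G_j]=0$. Hence
$\rr{a}^\pm:=(K_1\pm\ii K_2)/\sqrt2$ and $\rr{b}^\pm:=-(G_1\pm\ii G_2)/\sqrt2$
are two commuting pairs of ladder operators. From the normalized Gaussian
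$\psi_{0,0}\propto \mathrm{e}^{-|x|^2/4\ell_B^2}$ they generate the orthonormal
\emph{Laguerre basis}\footnote{This is the definition in \cite[Section 2.1]{DS1}.
With the present signs, the closed expression for $\psi_{n,m}$ displayed in
\cite{DS1,DS2} should be read with $x_1-\ii x_2$ and up to phases. It is not
used here.}
\[
\psi_{n,m}:=\frac{(\rr{a}^+)^n(\rr{b}^+)^m}{\sqrt{n!\,m!}}\,\psi_{0,0},
\qquad n,m\in\N_0 .
\]
Put $\Upsilon_{j\mapsto k}\psi_{n,m}:=\delta_{j,n}\psi_{k,m}$, so that the
$\Pi_j:=\Upsilon_{j\mapsto j}$ are the Landau projections. The \emph{smooth
magnetic algebra} $\bb{S}_B$ and its trace are
\[
\bb{S}_B:=\Big\{A=\sum_{j,k}a_{j,k}\Upsilon_{j\mapsto k}\;\Big|\;
\{a_{j,k}\}\text{ rapidly decreasing}\Big\},\qquad
\fint_B A:=\sum_j a_{j,j}.
\]
This trace is $2\pi\ell_B^2$ times the trace per unit volume; see
\cite[Sections 1 and 2]{BD} for the equivalent definitions.

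The elements of $\bb{S}_B$ act only on the index $n$, and the $G_j$ only on $m$,
so they commute. Each $K_j$ acts on $n$ by a tridiagonal matrix with entries
$O(\sqrt{n+1})$. Therefore $K_jA$ and $AK_j$ belong to $\bb{S}_B$ whenever $A$
does, and they have the same trace. Since $x_1=\ell_B(K_2-G_1)$ and
$x_2=\ell_B(G_2-K_1)$, the derivations $\nabla_jA:=-\ii[x_j,A]$ of $\bb{S}_B$
are given by
\begin{equation}\label{eq:nabla}
\nabla_1A=-\ii\ell_B[K_2,A],\qquad \nabla_2A=\ii\ell_B[K_1,A].
\end{equation}
They enter Kubo's formula through the cyclic 2-cocycle
\[
\Psi_B(A_0,A_1,A_2):=\fint_B A_0\big(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2\big).
\]
As $\bb{S}_B$ is the algebra of rapidly decreasing matrices, one has
$K_0(\bb{S}_B)=\Z[\Pi_0]$. The \emph{gap labeling function} and the \emph{Chern
number} are the pairings of this group with $\fint_B$ and
$\ii\ell_B^{-2}\Psi_B$. For a projection $P\in\bb{S}_B$ they read
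\[
gl_B([P]):=\fint_BP,\qquad c_B([P]):=\frac{\ii}{\ell_B^2}\,\Psi_B(P,P,P).
\]

Let $\gamma_1,\dots,\gamma_4$ be Hermitian $4\times4$ matrices with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{i,j}$. On
$\mathcal{H}_4:=L^2(\R^2)\otimes\C^4$ we set $\pi(A):=A\otimes\one_4$ and
$\Gamma:=\ii\gamma_1\gamma_2$, identifying a matrix $c$ with $\one\otimes c$.
The \emph{magnetic Dirac operator} is $D_B:=D_-+D_+$, where
\[
D_-:=\frac{K_1\otimes\gamma_1+K_2\otimes\gamma_2}{\sqrt2},\qquad
D_+:=\frac{G_1\otimes\gamma_3+G_2\otimes\gamma_4}{\sqrt2}.
\]
For $\varepsilon>0$, its regularized modulus, its phase and the
\emph{quasi-differential} are
\[
|D_{B,\varepsilon}|:=(D_B^2+\varepsilon\one)^{1/2},\qquad
F_{B,\varepsilon}:=D_B|D_{B,\varepsilon}|^{-1},\qquad
\dd_BT:=[F_{B,\varepsilon},T].
\]

We use the following textbook facts, found in \cite{Simon} and
\cite[Section IV.2]{Connes}. Here $\mu_0(T)\geqslant\mu_1(T)\geqslant\dots$ are
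the singular values of a compact operator $T$.
\begin{itemize}
\item[(I)] The Schatten classes $\rr{S}^p$, $1\leqslant p<\infty$, are two-sided
Banach ideals which increase with $p$, and
$\rr{S}^p\rr{S}^q\subset\rr{S}^1$ if $p^{-1}+q^{-1}=1$ (H\"older's inequality).
The Dixmier ideal $\rr{S}^{1^+}\supset\rr{S}^1$ is the two-sided Banach ideal
with norm $\sup_{N\geqslant2}(\log N)^{-1}\sum_{m<N}\mu_m(T)$.
\item[(II)] Every Dixmier trace is a continuous linear functional on
$\rr{S}^{1^+}$. It vanishes on $\rr{S}^1$ and on the commutators $[S,T]$ with
$S$ bounded and $T\in\rr{S}^{1^+}$. On a positive $T$ it equals
$\lim_N(\log N)^{-1}\sum_{m<N}\mu_m(T)$ whenever this limit exists.
\end{itemize}
An element of $\rr{S}^{1^+}$ is \emph{measurable} if all Dixmier traces agree on
it. Their common value is then written $\Tr_{\rm Dix}$.

\subsection{The results and the new proof}

The functionals studied in \cite{DS2} are the noncommutative integral
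$\rr{Int}_B(T):=\frac14\Tr_{\rm Dix}(|D_{B,\varepsilon}|^{-2}T)$ and
\begin{align}
\rr{Ch}_B(A_0,A_1,A_2)&:=\tfrac12\Tr_{\rm Dix}\big(|D_{B,\varepsilon}|^{-2}\,
\Gamma\,\pi(A_0)[D_B,\pi(A_1)][D_B,\pi(A_2)]\big),\label{eq:Ch}\\
\tau_{B,2}(A_0,A_1,A_2)&:=\tfrac12\Tr_{\rm Dix}\big(\Gamma\,\pi(A_0)\,
\dd_B\pi(A_1)\,\dd_B\pi(A_2)\big).\label{eq:tau}
\end{align}
The main result of that paper \cite[Lemmas 1.2 and 1.5]{DS2} is the following.

\begin{theorem}[Second Connes' formula, both versions]\label{thm:main}
For all $\varepsilon>0$ and $A_0,A_1,A_2\in\bb{S}_B$, the operators in
\eqref{eq:Ch} and \eqref{eq:tau} are measurable elements of $\rr{S}^{1^+}$, and
\[
\tau_{B,2}(A_0,A_1,A_2)=\rr{Ch}_B(A_0,A_1,A_2)
=\frac{\ii}{\ell_B^2}\,\Psi_B(A_0,A_1,A_2).
\]
In particular, $\tau_{B,2}$ and $\rr{Ch}_B$ are cyclic 2-cocycles on $\bb{S}_B$.
\end{theorem}

The class of $\tau_{B,2}$ is by definition the \emph{Chern character}
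$Ch_2(\mathcal{H}_4,F_{B,\varepsilon})$. The topological consequences
\cite[Theorems 1.1, 1.3 and 1.6]{DS2} can be stated together.

\begin{theorem}[Gap labeling, Chern number and Chern character]\label{thm:K}
One has $\rr{Int}_B(\pi(A))=\fint_BA$ for all $A\in\bb{S}_B$. On $K_0(\bb{S}_B)$
the map $gl_B$ is the pairing with $\rr{Int}_B\circ\pi$, and $c_B$ is the
pairing with $\rr{Ch}_B$ and with the Chern character. Thus, for every
projection $P\in\bb{S}_B$,
\[
gl_B([P])=\rr{Int}_B(\pi(P)),\qquad
c_B([P])=\rr{Ch}_B(P,P,P)=\langle Ch_2(\mathcal{H}_4,F_{B,\varepsilon}),[P]\rangle .
\]
Moreover $gl_B=c_B$, and this map is an isomorphism onto $\Z$.
\end{theorem}

The Hall conductance of a Fermi projection $P_E\in\bb{S}_B$ is
$\frac{e^2}{2\pi\hbar}c_B([P_E])$. Theorem \ref{thm:K} therefore contains the
Connes--Kubo--Chern formula \cite[Corollary 1.7]{DS2}.

The proof in \cite{DS2}, which is the only one we know of, splits
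$\dd_B\pi(A_1)\dd_B\pi(A_2)$ into four terms. These are controlled by
singular-value estimates for commutators with $|D_{B,\varepsilon}|^{-1}$ and
$|D_{B,\varepsilon}|^{-2}$, together with the regularity of the spectral triple
proved in \cite{DS1}. The surviving term is evaluated by the Dixmier trace
formula of \cite[Proposition 2.27]{DS1}.

We use none of these results. The commutators just mentioned arise because
$|D_{B,\varepsilon}|$ does not commute with the algebra, so we replace it by a
weight that does. The operator $M:=D_+^2+\varepsilon\one$ commutes with both
$\pi(\bb{S}_B)$ and $D_B$, and there is an exact identity
\[
F_{B,\varepsilon}=D_BM^{-1/2}-WD_-^2M^{-1},\qquad \|W\|\leqslant1 .
\]
The algebra absorbs the factor $D_-^2$. Hence $\dd_B\pi(A)$ equals
$[D_B,\pi(A)]M^{-1/2}$ up to a term of order $M^{-1}$, and both versions of the
formula reduce to the same ordinary matrix trace.

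Several ingredients have precedents. The splitting $D_B=D_-+D_+$ appears in
\cite[Appendix A.3]{DS2}, and our closing computation with $\gamma$-matrices is
that of \cite[Section 3]{DS2}. Belmonte and De Nittis \cite[Section 3]{BD} used
powers of $\rr{b}^+\rr{b}^-+\one$, which commute with the algebra, to prove a
residue formula for $\fint_B$. Evaluating a Dixmier trace on matrix units, as in
Lemma \ref{lem:trace}, is the method of \cite{DS1} and is also used in
\cite[Section 2]{SJC}. Reducing a quantized differential to a leading term is a
standard strategy; see \cite{MSX} for the Moyal plane. The contribution of this
note is the comparison of the Dirac phase with $D_BM^{-1/2}$ in Lemma
\ref{lem:lead}, and the resulting proof.

\medskip\noindent
{\bf Structure of the paper.}
Section \ref{sec:calc} contains two lemmas, from which Section \ref{sec:proof}
derives the theorems. Appendix \ref{app:qe}, which is not needed for the
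theorems, recovers the quasi-even structure of \cite{DS2} from the same lemmas.
Appendix \ref{app:cyc} verifies the known facts that $\Psi_B$ is a cyclic
cocycle and that $c_B=gl_B$.

\section{Quantized calculus with a commuting weight}\label{sec:calc}

From now on we abbreviate $D:=D_B$, $F:=F_{B,\varepsilon}$ and
$\Delta:=|D_{B,\varepsilon}|$. We write $S\equiv T$ when $S-T\in\rr{S}^1$.

\subsection{The weight}

The Clifford relations and $[K_i,G_j]=0$ give $D_-D_+=-D_+D_-$. Consequently the
operators
\begin{align*}
L&:=D_-^2=\rr{a}^+\rr{a}^-+\tfrac12(\one-\ii\gamma_1\gamma_2),\\
M&:=D_+^2+\varepsilon\one=\rr{b}^+\rr{b}^-+\tfrac12(\one-\ii\gamma_3\gamma_4)+\varepsilon\one
\end{align*}
commute with $D$ and with each other, and
\begin{equation}\label{eq:split}
\Delta^2=L+M .
\end{equation}
Choose an orthonormal basis $e_1,\dots,e_4$ of $\C^4$ diagonalizing the
commuting involutions $\ii\gamma_1\gamma_2$ and $\ii\gamma_3\gamma_4$. On
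$\psi_{n,m}\otimes e_t$ the operator $L$ has eigenvalue $n$ or $n+1$, and $M$
has eigenvalue $m+\varepsilon_t$ with
$\varepsilon_t\in\{\varepsilon,\varepsilon+1\}$. The joint eigenspaces of $L$
and $M$ are finite-dimensional and invariant under $D$. In particular $D$ is
essentially self-adjoint, and it commutes with functions of $L$ and $M$.

All identities involving unbounded operators are read on the dense space of
vectors with rapidly decreasing coefficients in this basis. Every operator
occurring in them maps that space continuously into itself.

Let $\bb{E}$ be the $*$-algebra spanned by the operators $A\otimes c$ with
$A\in\bb{S}_B$ and $c\in\{\one,\gamma_1,\gamma_2,\gamma_1\gamma_2\}$. It carries
the trace
\[
\mathcal{T}(A\otimes c):=\Tr_{\C^4}(c)\fint_BA .
\]
Its elements preserve the index $m$ and commute with $\gamma_3\gamma_4$, so
\emph{they commute with all functions of $M$}. Multiplication by $\Gamma$ or
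$D_-$, on either side, preserves $\bb{E}$. Hence \emph{so does multiplication by
$L$}. Finally, $D_+$ commutes with $\pi(A)$, and \eqref{eq:nabla} gives
\begin{equation}\label{eq:DA}
[D,\pi(A)]=\frac{\ii}{\sqrt2\,\ell_B}
\big(\nabla_1A\otimes\gamma_2-\nabla_2A\otimes\gamma_1\big)\in\bb{E}.
\end{equation}

\subsection{Summability}

\begin{lemma}\label{lem:trace}
Let $X\in\bb{E}$.
\begin{itemize}
\item[(1)] $XM^{-s}\in\rr{S}^p$ whenever $1\leqslant p<\infty$ and $sp>1$.
\item[(2)] $XM^{-1}$ is a measurable element of $\rr{S}^{1^+}$, and
$\Tr_{\rm Dix}(XM^{-1})=\mathcal{T}(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\alpha=(k,r)$ and $\beta=(j,t)$ consider the matrix units
$E_{\alpha\beta}:=\Upsilon_{j\mapsto k}\otimes|e_r\rangle\langle e_t|$. Then
$X=\sum x_{\alpha\beta}E_{\alpha\beta}$ with $\sum|x_{\alpha\beta}|<\infty$, and
$\mathcal{T}(X)=\sum x_{\alpha\alpha}$. The operator $E_{\alpha\beta}M^{-s}$
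sends $\psi_{j,m}\otimes e_t$ to $(m+\varepsilon_t)^{-s}\psi_{k,m}\otimes e_r$
and annihilates the other basis vectors. Therefore
\[
\mu_m(E_{\alpha\beta}M^{-s})=(m+\varepsilon_t)^{-s}\leqslant(m+\varepsilon)^{-s}.
\]
The bound does not depend on $\alpha,\beta$. So the series
$XM^{-s}=\sum x_{\alpha\beta}E_{\alpha\beta}M^{-s}$ converges absolutely in
$\rr{S}^p$ if $sp>1$, and in $\rr{S}^{1^+}$ if $s=1$.

By continuity, any Dixmier trace of $XM^{-1}$ can be computed term by term. The
operator $E_{\alpha\alpha}M^{-1}$ is positive with singular values
$(m+\varepsilon_r)^{-1}$, and its Dixmier trace is $1$. For $\alpha\neq\beta$
one has $E_{\alpha\beta}M^{-1}=[E_{\alpha\alpha},E_{\alpha\beta}M^{-1}]$, whose
Dixmier trace is $0$.
\end{proof}

\subsection{The leading term of the quasi-differential}

\begin{lemma}\label{lem:lead}
For $A\in\bb{S}_B$ and $X\in\bb{E}$:
\begin{itemize}
\item[(1)] $[F,\pi(A)]-[D,\pi(A)]M^{-1/2}\in\rr{S}^{3/2}$;
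\item[(2)] $\Delta^{-2}X\equiv XM^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $W:=FM^{1/2}(\Delta+M^{1/2})^{-1}$ has norm at most $1$ and
commutes with $L$ and $M$. By \eqref{eq:split} one has
$\Delta-M^{1/2}=(\Delta+M^{1/2})^{-1}L$. Since $D=F\Delta$, this gives
\[
DM^{-1/2}-F=F(\Delta-M^{1/2})M^{-1/2}=WLM^{-1}.
\]
Taking the commutator with $\pi(A)$, which commutes with $M$, we obtain
\[
[F,\pi(A)]=[D,\pi(A)]M^{-1/2}-W\big(L\pi(A)\big)M^{-1}+\big(\pi(A)L\big)M^{-1}W .
\]
Both $L\pi(A)$ and $\pi(A)L$ lie in $\bb{E}$. By Lemma \ref{lem:trace} (1) the
last two terms are in $\rr{S}^{3/2}$, which proves (1).

Likewise \eqref{eq:split} gives $M^{-1}-\Delta^{-2}=\Delta^{-2}LM^{-1}$, and so
\[
XM^{-1}-\Delta^{-2}X=(M\Delta^{-2})\,(LX)M^{-2}.
\]
Here $\|M\Delta^{-2}\|\leqslant1$, and $(LX)M^{-2}\in\rr{S}^1$ by Lemma
\ref{lem:trace} (1).
\end{proof}

\section{Proof of the second Connes' formula}\label{sec:proof}

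\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:trace} (1) and \ref{lem:lead} (1), the operator
$[F,\pi(A_j)]$ is the sum of $[D,\pi(A_j)]M^{-1/2}\in\rr{S}^3$ and a remainder
in $\rr{S}^{3/2}\subset\rr{S}^3$. Since $\frac13+\frac23=1$, H\"older's
inequality gives
\[
[F,\pi(A_1)][F,\pi(A_2)]\equiv[D,\pi(A_1)][D,\pi(A_2)]M^{-1}.
\]
Put $X:=\Gamma\pi(A_0)[D,\pi(A_1)][D,\pi(A_2)]\in\bb{E}$. Together with Lemma
\ref{lem:lead} (2), the last relation yields
\[
\Gamma\pi(A_0)[F,\pi(A_1)][F,\pi(A_2)]\;\equiv\;XM^{-1}\;\equiv\;\Delta^{-2}X .
\]
The outer operators are those of \eqref{eq:tau} and \eqref{eq:Ch}. By Lemma
\ref{lem:trace} (2) both are measurable, and
\[
\tau_{B,2}(A_0,A_1,A_2)=\rr{Ch}_B(A_0,A_1,A_2)=\tfrac12\mathcal{T}(X).
\]
To compute $\mathcal{T}(X)$, insert \eqref{eq:DA} and use
$\Tr_{\C^4}(\Gamma\gamma_j^2)=0$ and
$\Tr_{\C^4}(\Gamma\gamma_2\gamma_1)=4\ii=-\Tr_{\C^4}(\Gamma\gamma_1\gamma_2)$.
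The result is
\[
\mathcal{T}(X)=\frac{4\ii}{2\ell_B^2}\fint_B
A_0\big(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2\big)
=\frac{2\ii}{\ell_B^2}\Psi_B(A_0,A_1,A_2).
\]
The last assertion holds because $\Psi_B$ is a cyclic 2-cocycle (Proposition
\ref{prop:cyc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Lemmas \ref{lem:lead} (2) and \ref{lem:trace} (2), applied to $X=\pi(A)$, show
that $\Delta^{-2}\pi(A)$ is measurable and that
$\rr{Int}_B(\pi(A))=\frac14\mathcal{T}(\pi(A))=\fint_BA$. This identity and
Theorem \ref{thm:main} are equalities of cocycles, so the corresponding pairings
with $K_0(\bb{S}_B)$ agree. Finally, $c_B=gl_B$ by Proposition \ref{prop:cyc},
and $gl_B$ sends the generator $[\Pi_0]$ to $1$.
\end{proof}

\appendix

\section{The quasi-even structure}\label{app:qe}

In \cite[Section 2]{DS2} the cocycle $\tau_{B,2}$ is interpreted, up to the
factor $\frac12$, as the character of a quasi-cycle attached to a $2^+$-summable
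quasi-even Fredholm module. The analytic properties behind this interpretation
also follow from our two lemmas.

Write $\dd A:=[F,\pi(A)]$. Let $\Omega^n$ be the span of the products
$(\pi(A_0)+z\one)\,\dd A_1\cdots\dd A_n$ with $z\in\C$. For $\omega\in\Omega^n$
put $\dd\omega:=F\omega-(-1)^n\omega F$, and on $\Omega^2+\rr{S}^1$ put
$\rr{tr}_\Gamma(\omega):=\Tr_{\rm Dix}(\Gamma\omega)$. Let $\rr{S}^{2^+}$ be the
Banach ideal with norm $\sup_{N\geqslant1}N^{-1/2}\sum_{m<N}\mu_m(T)$.

\begin{proposition}
For all $A,A_0,A_1,A_2\in\bb{S}_B$:
\begin{itemize}
\item[(1)] $\dd A\in\rr{S}^{2^+}$ and $[F^2,\pi(A)]\in\rr{S}^1$;
\item[(2)] with $R(A):=\Gamma(\dd A)\Gamma+\dd A$, the operators
$R(A_0)\,\dd A_1$, $\dd A_1\,R(A_0)$ and $\dd A_0\,\dd A_1\,\dd A_2$ are trace
class;
\item[(3)] $\rr{tr}_\Gamma(\dd\omega)=0$ for $\omega\in\Omega^1$, and
$\rr{tr}_\Gamma(\omega\omega')=(-1)^{nn'}\rr{tr}_\Gamma(\omega'\omega)$ for
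$\omega\in\Omega^n$, $\omega'\in\Omega^{n'}$ with $n+n'=2$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) For $s=\frac12$ the series in the proof of Lemma \ref{lem:trace} converges
absolutely in $\rr{S}^{2^+}$. Since $\rr{S}^{3/2}\subset\rr{S}^{2^+}$, Lemma
\ref{lem:lead} (1) gives the first claim. For the second, note that
$F^2=\one-\varepsilon\Delta^{-2}$. By Lemma \ref{lem:lead} (2) and its adjoint,
$\Delta^{-2}\pi(A)\equiv\pi(A)M^{-1}\equiv\pi(A)\Delta^{-2}$.

(2) By \eqref{eq:DA}, the leading term of $\dd A$ anticommutes with $\Gamma$.
Thus $R(A)\in\rr{S}^{3/2}$. Since $\dd A\in\rr{S}^3$, all three claims follow
from H\"older's inequality.

(3) For $\omega=(\pi(A_0)+z\one)\,\dd A_1$ one has
\[
\dd\omega=\dd A_0\,\dd A_1+(\pi(A_0)+z\one)[F^2,\pi(A_1)]\equiv\dd A_0\,\dd A_1 .
\]
The proof of Theorem \ref{thm:main} applies unchanged when its first argument is
$\one$, and gives
\[
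\rr{tr}_\Gamma(\dd\omega)=\frac{2\ii}{\ell_B^2}\fint_B
\big(\nabla_1(A_0\nabla_2A_1)-\nabla_2(A_0\nabla_1A_1)\big).
\]
This vanishes because $\fint_B\circ\nabla_j=0$ by \eqref{eq:nabla}. If $n=0$ or
$n'=0$, the graded symmetry follows from (II), as $\Gamma$ commutes with
$\Omega^0$. If $n=n'=1$, then modulo $\rr{S}^{3/2}$ we have $\omega=XM^{-1/2}$
and $\omega'=X'M^{-1/2}$, with $X,X'\in\bb{E}$ anticommuting with $\Gamma$.
Hence
$\rr{tr}_\Gamma(\omega\omega')=\mathcal{T}(\Gamma XX')
=-\mathcal{T}(\Gamma X'X)=-\rr{tr}_\Gamma(\omega'\omega)$.
\end{proof}

\section{The cyclic cohomology class of the Kubo cocycle}\label{app:cyc}

It is known that $\Psi_B$ is a cyclic cocycle with the same pairing as a
multiple of the trace. In \cite{DS2} this is related to the computation of the
cyclic cohomology of the smooth compact operators by Elliott, Natsume and Nest
\cite{ENN}. For completeness we give a direct verification. Recall that the
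Hochschild coboundary $b$ satisfies $b^2=0$ and acts on bilinear forms by
\[
(b\varphi)(A_0,A_1,A_2)=\varphi(A_0A_1,A_2)-\varphi(A_0,A_1A_2)+\varphi(A_2A_0,A_1).
\]

\begin{proposition}\label{prop:cyc}
The form $\varphi(A,A'):=\fint_B(K_1AK_2A'-K_2AK_1A')$ on $\bb{S}_B$ is
antisymmetric, and
\begin{equation}\label{eq:streda}
\frac{\ii}{\ell_B^2}\Psi_B(A_0,A_1,A_2)
=\fint_BA_0A_1A_2+\ii\,(b\varphi)(A_0,A_1,A_2).
\end{equation}
Consequently $\Psi_B$ is a cyclic 2-cocycle and $c_B=gl_B$.
\end{proposition}

\begin{proof}
Antisymmetry follows from the trace property. Expanding the commutators and
permuting factors cyclically, we find
\begin{align*}
\fint_BA_0[K_2,A_1][K_1,A_2]=\fint_B\big(&K_1(A_0A_1)K_2A_2-K_1A_0K_2(A_1A_2)\\
&+K_1(A_2A_0)K_2A_1-A_0A_1K_2K_1A_2\big).
\end{align*}
Subtract the same identity with $K_1$ and $K_2$ exchanged. By \eqref{eq:nabla}
the left side becomes $\ell_B^{-2}\Psi_B(A_0,A_1,A_2)$. Since
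$[K_2,K_1]=\ii\one$, the right side becomes
$(b\varphi)(A_0,A_1,A_2)-\ii\fint_BA_0A_1A_2$. This proves \eqref{eq:streda}.

Both terms on the right of \eqref{eq:streda} are invariant under cyclic
permutations and are annihilated by $b$: the first by the trace property, the
second by antisymmetry of $\varphi$ and $b^2=0$. For a projection $P$ one has
$(b\varphi)(P,P,P)=\varphi(P,P)=0$, so $c_B([P])=\fint_BP$. Taking $P=\Pi_0$
shows that $c_B=gl_B$ on all of $K_0(\bb{S}_B)$.
\end{proof}

\end{document}
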